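\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lag}{\operatorname{Lag}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\ww}{\mathcal{W}}

\begin{document}

\title[Morse-type Invariants beyond Holomorphic Curves]{Morse-type Invariants Distinguish Legendrian Spheres with the Same Holomorphic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Chekanov--Eliashberg DGA of a Legendrian sphere does not determine its generating family invariants in any dimension $n\geq 3$. For $n\geq 4$ we construct arbitrarily many formally isotopic Legendrian spheres in $\rr^{2n+1}$ that bound the same holomorphic curves, and hence have isomorphic DGAs over $\zz$. All of them admit generating families, and they are pairwise distinguished by a Steenrod square on generating family cohomology. More generally, we realize the Thom spectrum of any complex vector bundle of large rank inside every generating family spectrum of a sphere whose DGA sees only the rank of the bundle. For $n=3$ we distinguish two formally isotopic spheres whose DGAs are quasi-isomorphic over every field.
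\end{abstract}

\maketitle

\section{Introduction}
\label{ch:intro}

Legendrian submanifolds of $(\rr^{2n+1},\ker(dz-y\,dx))$ can be studied with holomorphic curves or with finite-dimensional Morse theory. The two methods have repeatedly produced the same invariants. In this article, we ask whether the Floer-type invariants determine the Morse-type invariants, and we show that they do not.

The basic Floer-type invariant of a Legendrian $\Lambda$ is the Chekanov--Eliashberg differential graded algebra, or CE-DGA \cite{Chekanov,EES}. It is generated by Reeb chords, and its differential counts holomorphic disks. An \emph{augmentation} is a DGA map from this algebra to the ground ring. The Morse-type invariants come from a \emph{generating family}, that is, a family of functions whose critical values trace out the front of $\Lambda$. For knots in $\rr^3$, the following results tie the two sides together.

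\begin{thm}[\cite{CP,Fuchs,FI,FR,Sabloff}]
A Legendrian knot has a generating family that is linear at infinity exactly when its CE-DGA has a graded augmentation to $\zz_2$. Every generating family homology with $\zz_2$ coefficients is a linearized contact homology.
\end{thm}

Following ideas of Pushkar, Henry \cite{Henry} recorded the Morse data of a generating family in a \emph{Morse complex sequence}.

\begin{thm}[\cite{Henry,HR}]
Equivalence classes of Morse complex sequences on the front of a Legendrian knot correspond bijectively to homotopy classes of augmentations.
\end{thm}

Henry constructed the map and proved surjectivity. Henry and Rutherford proved injectivity in general. A categorical version, in terms of sheaves, appears in \cite{NRSSZ}.

These theorems concern chain complexes, but a generating family also determines stable homotopy types. Tanaka and Traynor \cite{TT} associate a spectrum $C(\Lambda,F)$ to a generating family $F$ for $\Lambda$. Courte and Shende \cite{CS} classify generating families in terms of sheaves of spectra, and observe that sheaves over $\zz$ do not suffice for this, even for the Hopf link. This does not yet give new information about $\Lambda$. As is stressed in \cite{TT}, to distinguish two Legendrians one must control \emph{all} generating families of one of them. To show that the information is new, one must also control the entire CE-DGA of both. We do these two things here.

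\subsection{Results}
\label{sec:results}

All generating families in the statements below are linear at infinity. We write $\Pi:\rr^{2n+1}\to\cc^n$ for the Lagrangian projection.

\begin{defn}
\label{defn:twins}
Legendrian spheres $\Lambda_1,\dots,\Lambda_m\subset\rr^{2n+1}$ are \emph{twins} if there are a $2n$-dimensional Liouville domain $P$, a Legendrian sphere $\Lambda\subset\Int P\times\rr$, and exact symplectic embeddings $\psi_i:P\to\cc^n$ such that:
\begin{enumerate}
\item a contact lift $P\times\rr\to\cc^n\times\rr$ of $\psi_i$ carries $\Lambda$ to $\Lambda_i$; and
\item the trivializations of $TP$ given by the $\psi_i$ are homotopic over the $2$-skeleton of $P$.
\end{enumerate}
\end{defn}

For suitable almost complex structures, twins bound the same holomorphic curves, of every genus and with any number of punctures. In particular, their CE-DGAs over $\zz$ have the same generators, gradings, and differential; see Proposition~\ref{prop:curves}.

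\begin{thm}
\label{thm:main}
For every $n\geq4$ and every $m$, there are formally isotopic twin spheres $\Lambda_1,\dots,\Lambda_m\subset\rr^{2n+1}$, an integer $d$, and distinct integers $r_1,\dots,r_m$ with the following properties. Each $\Lambda_i$ admits a generating family, and for every generating family $F$ for $\Lambda_i$ the operation
\[
\Sq^2:H^d(C(\Lambda_i,F);\zz_2)\to H^{d+2}(C(\Lambda_i,F);\zz_2)
\]
has rank $r_i$. In particular, no two of the $\Lambda_i$ are Legendrian isotopic.
\end{thm}

Theorem~\ref{thm:main} follows from a realization theorem. We write $B^E$ for the Thom spectrum of a bundle $E\to B$. The \emph{part above $h$} of a spectrum is what remains after the cells of dimension at most $h$ are collapsed; see Definition~\ref{defn:top}.

\begin{thm}
\label{thm:thom}
Let $n\geq4$, let $B\subset\rr^{n-1}$ be a closed submanifold, and let $E_1,\dots,E_m$ be complex vector bundles over $B$ of the same rank $e$, where $2e\geq n+2$. There are twin spheres $\Lambda_1,\dots,\Lambda_m\subset\rr^{2n+1}$, with the same classical invariants and all admitting generating families, such that the part of $C(\Lambda_i,F)$ above $n+1$ is $\Sigma B^{E_i}$ for every generating family $F$ for $\Lambda_i$.
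\end{thm}

The Thom spectrum of a bundle over a sphere is the mapping cone of its image under the $J$-homomorphism. Taking $B=S^{2k}$ gives the following.

\begin{cor}
Let $\alpha\in\pi^s_{2k-1}$ lie in the image of the complex $J$-homomorphism and let $n\geq 2k+2$. There are twin $n$-spheres $\Lambda_0$ and $\Lambda_\alpha$ with generating families such that, up to one fixed suspension, the part above $n+1$ of every generating family spectrum is $S^0\vee S^{2k}$ for $\Lambda_0$ and $S^0\cup_\alpha e^{2k}$ for $\Lambda_\alpha$.
\end{cor}

In dimension three our examples are not constructed as twins, but their Floer-type invariants still agree.

\begin{thm}
\label{thm:three}
There are formally isotopic Legendrian spheres $\Lambda_0,\Lambda_1\subset\rr^7$, both admitting generating families, whose CE-DGAs are quasi-isomorphic over every field and which are not Legendrian isotopic. In a certain degree, $\Sq^2$ vanishes for every generating family of one sphere and for no generating family of the other.
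\end{thm}

Our spheres are Whitehead doubles, and the model for them is the Chekanov--Eliashberg pair of knots \cite{Chekanov}. In that pair the rotation class of the companion cancels out of the classical invariants, but survives in the grading of the clasp. We replace $\pi_1(U)$ by the higher homotopy groups of $U$. The rotation class of the companion then disappears from the CE-DGA as well, and survives as a vector bundle over the clasp.

Several ingredients come from earlier work. The linear algebra in Section~\ref{ch:linear} is the approach of Giroux and Latour to Bott periodicity \cite{Giroux,Latour}; see also \cite{ACGK}. Taming a generating family by doubling it is a technique of Abouzaid, Courte, Guillermou, and Kragh \cite{ACGK}, based on Guillermou's construction for sheaves. Kragh \cite{Kragh} showed that a Lagrangian Gauss map twists Floer homotopy types by a Thom construction, and Blakey \cite{Blakey} used Steenrod squares coming from clean Lagrangian intersections.

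We do not settle the cases $n=1$ and $n=2$. Our method cannot reach them, since a map from a $2$-complex to $U(n)$ is determined by its Maslov class.

\subsection{Outline of the rest of the article}

Section~\ref{ch:background} collects the results that we quote. In Section~\ref{ch:linear} we study families of quadratic forms and show that, for a sphere, the negative bundle along a family of Reeb chords does not depend on the generating family. In Section~\ref{ch:doubles} we double an immersed disk and compute the top part of all generating family spectra of the double. Theorems~\ref{thm:thom} and \ref{thm:main} are proved in Section~\ref{ch:twins}, and Theorem~\ref{thm:three} in Section~\ref{ch:three}.

\section{Background}
\label{ch:background}

We identify $\rr^{2n+1}=J^1\rr^n$ and $T^*\rr^n=\cc^n$. The Lagrangian Grassmannian of $\cc^n$ is denoted $\Lag(n)$. A Lagrangian plane is \emph{graphical} if it is transverse to $i\rr^n$. The \emph{Gauss map} of a Legendrian immersion $K$ assigns to each point the tangent plane of $\Pi\circ K$.

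\subsection{Formal data}

The \emph{formal derivative} of a Legendrian immersion $K:\Omega\to\rr^{2n+1}$ is the fiberwise isomorphism $T\Omega\otimes\cc\to\cc^n$ induced by $\Pi\circ K$. Its homotopy class is the \emph{rotation class}. We use the relative $h$-principle for Legendrian immersions \cite[Chapter 16]{EM}: if a fiberwise isomorphism is the formal derivative of a given immersion near a compact codimension zero submanifold $U$, then it is homotopic, relative to $U$, to the formal derivative of an immersion extending the given one.

\begin{thm}[{\cite[Appendix A]{Murphy}}]
\label{thm:formal}
Let $n\geq3$. Legendrian spheres in $\rr^{2n+1}$ with given rotation class and Thurston--Bennequin number lie in one formal isotopy class if $n$ is odd, and in at most two if $n$ is even.
\end{thm}

The Thurston--Bennequin number is the signed count of the double points of $\Pi(\Lambda)$, and each sign is determined locally; see \cite{EES0}.

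\subsection{The Chekanov--Eliashberg DGA}

We use the definition in \cite{EES}. One chooses a compatible almost complex structure $J$ on $\cc^n$ that is standard at infinity, and makes $\Lambda$ and $J$ generic and adapted to each other by perturbations near $\Pi(\Lambda)$. The differential counts, with signs, the rigid $J$-holomorphic disks with boundary on $\Pi(\Lambda)$ and one positive puncture. For a sphere of dimension at least two, the result is a $\zz$-graded DGA over $\zz$. Its stable tame isomorphism class is a Legendrian isotopy invariant.

\subsection{Generating families}

Let $F(x,v)$ be a function on an open subset of $\rr^n\times\rr^N$ such that $\partial_vF$ vanishes transversely. The map $(x,v)\mapsto(x,\partial_xF,F)$ restricts to a Legendrian immersion of the \emph{fiber critical set} $\{\partial_vF=0\}$. We call $F$ a \emph{local generating family} for this immersion.

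\begin{thm}[\cite{Giroux,Latour}]
\label{thm:GL}
A Legendrian immersion of a closed manifold in $\rr^{2n+1}$ has a local generating family if and only if its stable Gauss map to $U/O$ is null-homotopic.
\end{thm}

It follows that the interior of any immersed Legendrian disk has a local generating family. Indeed, by the $h$-principle the disk extends to an immersed sphere with the rotation class of the standard unknot.

A \emph{generating family} for an embedded Legendrian $\Lambda$ is a local generating family for the embedding that is defined on all of $\rr^n\times\rr^N$ and equals a nonzero linear function of $v$ outside a compact set. We write $N_F=N$. The \emph{difference function} is
\[
\delta_F(x,v,v')=F(x,v)-F(x,v').
\]
Its critical points with positive value correspond to the Reeb chords of $\Lambda$. Its gradient is bounded, and is bounded away from zero outside a compact set, so Morse theory applies to it. For small $a>0$ and large $b$, the \emph{generating family spectrum} is
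\[
C(\Lambda,F)=\Sigma^{-N_F}\Sigma^\infty\bigl(\{\delta_F\leq b\}/\{\delta_F\leq a\}\bigr).
\]
Generating families persist under Legendrian isotopy, and the spectrum is preserved in the process.

\begin{thm}[\cite{TT}]
\label{thm:TT}
The set of stable homotopy types $C(\Lambda,F)$, as $F$ ranges over the generating families for $\Lambda$, is a Legendrian isotopy invariant.
\end{thm}

We will compute only a portion of each spectrum.

\begin{defn}
\label{defn:top}
A finite spectrum $M$ is the \emph{part of $C$ above $h$} if there is a cofiber sequence $C'\to C\to M$, where $C'$ is built from finitely many cells of dimension at most $h$, and $M$ from cells of dimension at least $h+2$.
\end{defn}

\begin{lem}
\label{lem:top}
If the part $M$ of $C$ above $h$ exists, then it is unique up to equivalence, and $C\to M$ is an isomorphism on homology and cohomology in degrees at least $h+2$.
\end{lem}

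\begin{proof}
The second claim follows from the long exact sequence. Given two such cofiber sequences, the composite $C_1'\to C\to M_2$ is null for reasons of dimension. Thus $C\to M_2$ factors through a map $M_1\to M_2$. This map is a homology isomorphism of finite spectra, and hence an equivalence.
\end{proof}

\section{Linear Generating Families}
\label{ch:linear}

In this section, parameter spaces are finite complexes and families are continuous. If $A$ is a family of nondegenerate quadratic forms over $X$, then $\nu(A)\in KO(X)$ denotes the class of its negative bundle. It is invariant under homotopies through such families. An integer in $KO(X)$ stands for a trivial bundle.

\subsection{Comparing two families}

\begin{defn}
A quadratic form $Q(x,v)$ on $\rr^n\times\rr^N$ \emph{generates} $\lambda\in\Lag(n)$ if the linear map $\partial_vQ:\rr^n\times\rr^N\to\rr^N$ is onto and $\lambda=\{(x,\partial_xQ):\partial_vQ=0\}$. We write $N_Q=N$ and $Q^{\fib}(v)=Q(0,v)$. For two such forms we set
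\[
(Q\ominus S)(x,v,v')=Q(x,v)-S(x,v').
\]
\end{defn}

The map $\ker\partial_vQ\to\lambda$ is an isomorphism. Hence the kernel of $Q\ominus S$ is isomorphic to the intersection of the two generated planes, and $Q^{\fib}$ is nondegenerate exactly when $\lambda$ is graphical. The Hessian of a local generating family at a fiber critical point generates the value of the Gauss map at that point.

\begin{lem}
\label{lem:transport}
Let $g_t:X\to U(n)$, $0\leq t\leq1$, be a homotopy with $g_0=I$. There is an operation taking each family $Q$ that generates a map $\lambda:X\to\Lag(n)$ to a homotopy of families $T_tQ$ that generate $g_t\lambda$. The operation commutes with pullback. After a change of variables preserving $x$, the form $T_0Q$ is the sum of $Q$ and a constant nondegenerate form that does not depend on $Q$.
\end{lem}

\begin{proof}
A linear symplectic map $g$ close to $I$ is described by a quadratic form $G$, with $g(\xi,\eta)=(x,y)$ if and only if $\xi=\partial_\eta G(x,\eta)$ and $y=\partial_xG(x,\eta)$. The form
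\[
TQ(x;\xi,\eta,v)=Q(\xi,v)+G(x,\eta)-\langle\xi,\eta\rangle
\]
generates $g\lambda$. If $g=I$, then $G=\langle x,\eta\rangle$. Putting $u=x-\xi$, we then have $TQ=Q(x,v)+\langle u,\eta-L\rangle$, where $L$ is linear in $(x,u,v)$ and continuous in $Q$. We take $\eta-L$ as a new variable.

In general, write $g_t$ as the product of the maps $g_{it/k}\,g_{(i-1)t/k}^{-1}$, $1\leq i\leq k$, for a large $k$, and iterate.
\end{proof}

If $\lambda:X\to\Lag(n)$ is null-homotopic, then there is a homotopy $g_t$ as above with $g_1\lambda=\rr^n$. In particular, $\lambda$ is generated by some family, as we see by transporting the zero form along $g_t^{-1}$.

\begin{lem}
\label{lem:difference}
Suppose $Q$ and $Q'$ generate the same null-homotopic map $\lambda:X\to\Lag(n)$. There is a class $d\in KO(X)$ with the following property. If $p:Y\to X$ is a map and $S$ is a family over $Y$ generating planes transverse to $\lambda\circ p$, then
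\begin{align*}
\nu(p^*Q\ominus S)-\nu(p^*Q'\ominus S)&=p^*d,\\
\nu(S\ominus p^*Q)-\nu(S\ominus p^*Q')&=N_Q-N_{Q'}-p^*d.
\end{align*}
\end{lem}

\begin{proof}
Choose $g_t$ with $g_1\lambda=\rr^n$, and transport $S$ along $g_t\circ p$. The form $p^*T_tQ\ominus T_tS$ is nondegenerate for all $t$. Since $T_1Q$ generates $\rr^n$, completing the square turns it into the nondegenerate form $A=(T_1Q)^{\fib}$, which does not involve $x$. Comparing $t=0$ with $t=1$ gives
\[
\nu(p^*Q\ominus S)+c=p^*\nu(A)+\nu(-T_1S),
\]
where the integer $c$ does not depend on $Q$. The first formula follows with $d=\nu(A)-\nu(A')$. The second follows from the first by changing the sign of each form.
\end{proof}

The next corollary is what lets us treat all generating families at once.

\begin{cor}
\label{cor:independent}
Let $\Lambda$ be a Legendrian sphere with generating family $F$.
\begin{enumerate}
\item At each Reeb chord, the nullity of $\delta_F$, and its index minus $N_F$, are independent of $F$.
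\item Let $B$ be a closed manifold of Reeb chords, of dimension less than $n$, that is Morse--Bott for $\delta_F$. Then it is Morse--Bott for every generating family, and the class of its negative bundle, minus $N_F$, is independent of $F$ in $KO(B)$.
\end{enumerate}
\end{cor}

\begin{proof}
At a chord with endpoints $p$ and $q$, the Hessian of $\delta_F$ is $Q_p\ominus Q_q$, where $Q$ is the Hessian of $F$. Its nullity is the dimension of the intersection of two tangent planes of $\Pi(\Lambda)$, so it does not depend on $F$.

The endpoints of the chords in question miss an open subset of $\Lambda$, so they lie in a disk $X\subset\Lambda$. The proof of Lemma~\ref{lem:difference} applies unchanged when the two families of planes meet in constant dimension, because forms of constant nullity also have a negative bundle that is homotopy invariant. Given a second generating family $F'$, we apply the lemma first at $p$ and then at $q$. As $X$ is contractible, $d$ is an integer. The total change is $d+(N_F-N_{F'}-d)=N_F-N_{F'}$.
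\end{proof}

\subsection{The bundle of a cylinder}

Let $B$ be a closed manifold. A \emph{cylinder} is a map $\lambda:B\times[0,1]\to\Lag(n)$ that is graphical at both ends. It is null-homotopic, since the graphical planes form a contractible set. Choose a family $Q$ generating it and define
\[
\beta(\lambda)=\nu\bigl(Q^{\fib}|_{B\times0}\bigr)-\nu\bigl(Q^{\fib}|_{B\times1}\bigr)\in KO(B).
\]

\begin{lem}
\label{lem:beta}
The class $\beta(\lambda)$ does not depend on $Q$. It is invariant under homotopy of cylinders and under the stabilization $\Lag(n)\to\Lag(n+1)$, and it is additive under concatenation.
\end{lem}

\begin{proof}
The form $S(x,u)=\langle x,u\rangle$ generates $i\rr^n$, and $\nu(Q\ominus S)=\nu(Q^{\fib})+n$ at each end. By Lemma~\ref{lem:difference}, changing $Q$ changes the two terms of $\beta$ by the restrictions of one class on $B\times[0,1]$. These restrictions are equal.

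A homotopy of cylinders has the form $g_t\lambda$. The forms $(T_tQ)^{\fib}$ remain nondegenerate at the ends, which proves homotopy invariance. Stabilization adds a base variable on which $Q$ does not depend. For additivity, use one family $Q$ over the concatenated cylinder.
\end{proof}

\begin{lem}
\label{lem:bott}
Let $\dim B<n$ and let $E\to B$ be a complex vector bundle of rank $e$. There is a map $\gamma_E:B\times[0,1]\to U(n)$, equal to $I$ at both ends, such that $\beta(\gamma_E\rr^n)$ is the real bundle underlying $E$. The determinant of $\gamma_E$ has degree $e$ on each segment $\{\theta\}\times[0,1]$.
\end{lem}

\begin{proof}
Embed $E$ in $B\times\rr^l$ so that its complex structure $J$ is orthogonal. On $\rr^l\otimes\cc$, let $\gamma(\theta,t)$ act by $e^{i\pi t}e^{\pi tJ}$ on $E_\theta\otimes_\rr\cc$ and by the identity on the orthogonal complement. Then $\gamma=I$ at $t=0$ and $t=1$, and $\det\gamma=e^{2\pi iet}$. The planes $\gamma\rr^l=e^{i\pi t}E_\theta\oplus E_\theta^\perp$ are generated by
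\[
Q(x,v)=\sqrt{\sin\pi t}\;\langle x,v_E\rangle-\tfrac12\cos(\pi t)\,|v_E|^2+\tfrac12|v_\perp|^2,
\]
where $v=v_E+v_\perp\in E_\theta\oplus E_\theta^\perp$. The negative bundle of $Q^{\fib}$ is $E$ at $t=0$ and is zero at $t=1$.

We may assume $l\geq n$. The pair $(U(l),U(n))$ is $2n$-connected, so $\gamma$ can be deformed into $U(n)$ relative to the ends. By Lemma~\ref{lem:beta}, this does not change $\beta$.
\end{proof}

\section{Doubles of Clasped Disks}
\label{ch:doubles}

\subsection{Defining the double}

\begin{defn}
\label{defn:clasped}
Let $B\subset\rr^n$ be a closed submanifold. A \emph{disk clasped along $B$} is a Legendrian immersion $K:D\to\rr^{2n+1}$ of the closed $n$-disk, with disjoint copies $B_+,B_-\subset\Int D$ of $B$, such that:
\begin{enumerate}
\item near $B_+$, the map $K$ parametrizes the $1$-jet of $\tau\dist(\cdot,B)^2$ over a neighborhood of $B$, for some $\tau>0$;
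\item near $B_-$, it parametrizes the zero section over a neighborhood of $B$; and
\item all other self-intersections of $\Pi\circ K$ are transverse double points, have preimages in $\Int D\setminus(B_+\cup B_-)$, and correspond to Reeb chords of positive length.
\end{enumerate}
\end{defn}

Fix a local generating family $f:W\to\rr$ for $K|_{\Int D}$, where $W\subset\rr^n\times\rr^N$. We identify $\Int D$ with the fiber critical set, and we take $W$ to be a tubular neighborhood of it. Let $A_\pm$ be the fiber Hessian of $f$ along $B_\pm$. The \emph{bundle of the clasp} is
\[
V=\nu(A_+)-\nu(A_-)\in KO(B).
\]
Equivalently, $V$ is $\beta$ of the Gauss map of $K$ along any homotopy in $\Int D$ from $B_+$ to $B_-$.

Choose $\phi:D\to[-1,1]$ that equals $1$ outside a thin collar and $-1$ near $\partial D$, such that $0$ is a regular value and $\{\phi\geq0\}$ is a disk. The collar should miss $B_\pm$ and the endpoints of the chords of $K$. Choose a function $\kappa$, supported in a small neighborhood of $B_-$, that equals $1$ near $B_-$. Set
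\[
G(q,w)=w^3-3\phi(q)w+\kappa(q),\qquad S=\{(q,w)\in D\times\rr:w^2=\phi(q)\}.
\]
Then $S$ is an $n$-sphere, and $\ell(q,w)=(q,\partial_qG,G)$ is a Legendrian embedding of $S$ in $J^1D$.

By the Weinstein neighborhood theorem, $K$ extends to a strict contact immersion $\Theta$ of a neighborhood of the zero section in $J^1D$, commuting with translations in $z$. We write $\epsilon\cdot(q,p,z)=(q,\epsilon p,\epsilon z)$.

\begin{defn}
The \emph{double} of $K$ is $\Theta(\epsilon\cdot\ell(S))$, for a sufficiently small $\epsilon>0$.
\end{defn}

The double is embedded. Indeed, two distinct points close to the zero section can have the same image under $\Theta$ only if they lie near $B_+$ and $B_-$. There the double consists of vertical translates of $K$, by $\pm2\epsilon$ near $B_+$ and by $\epsilon\pm2\epsilon$ near $B_-$. The Lagrangian projections of the two branches of $K$ meet only along $B$, and there these four heights are distinct.

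\subsection{A generating family for the double}

Extend $\phi$ and $\kappa$ to $\rr^n\times\rr^N$ so that, near $\Int D$, they are constant on the fibers of the tubular neighborhood. We require that $-1\leq\phi\leq1$, and that $\phi=-1$ and $\kappa=0$ outside a compact subset $Z$ of $W$. Let $\tilde f$ be a compactly supported function equal to $f$ near $Z$.

Choose compactly supported functions $\sigma$ and $\chi$ on $\rr$ with $\sigma(w)=w$ and $\chi(w)=1$ for $|w|\leq2$. We require that $\sigma'\leq1$ and $|\chi'|\max|\tilde f+\epsilon\kappa|<\epsilon$. Define
\[
F_\epsilon(x,v,w)=\epsilon(w^3+3w)-3\epsilon(\phi+1)\sigma(w)+\chi(w)(\tilde f+\epsilon\kappa).
\]
Outside a compact set, $F_\epsilon$ is linear in the fiber coordinate $w^3+3w$. Its fiber dimension is $N+1$.

\begin{lem}
\label{lem:existence}
For small $\epsilon$, the function $F_\epsilon$ is a generating family for an embedded sphere that is Legendrian isotopic to the double of $K$.
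\end{lem}

\begin{proof}
For $|w|\geq2$ we have $\partial_wF_\epsilon\geq8\epsilon$. For $|w|\leq2$ we have $F_\epsilon=\tilde f+\epsilon G$. Hence the fiber critical set lies in $Z\times[-1,1]$ and is given by
\[
w^2=\phi,\qquad \partial_vf+\epsilon\,\partial_vG=0.
\]
At $\epsilon=0$ these equations cut out $S$ transversely. For small $\epsilon$ they therefore cut out a sphere that depends smoothly on $\epsilon$. Let $\iota_\epsilon:S\to\rr^{2n+1}$ be the resulting smooth family of maps, so that $\iota_0(q,w)=K(q)$.

Lift $\iota_\epsilon$ through $\Theta$ to $(q_\epsilon,p_\epsilon,z_\epsilon):S\to J^1D$, with $q_0=q$, $p_0=0$, and $z_0=0$. The maps
\[
\ell_\epsilon=(q_\epsilon,\,p_\epsilon/\epsilon,\,z_\epsilon/\epsilon)
\]
extend smoothly to $\epsilon=0$ and annihilate the contact form. The $z$-coordinate of $\ell_0$ is the value of the contact form on $\partial_\epsilon\iota_\epsilon|_{\epsilon=0}$. Since $\partial_vf=0$ on $S$, this value is $G$. The Legendrian condition then forces the $p$-coordinate to be $\partial_qG$ on the dense set $\{w\neq0\}$. Thus $\ell_0=\ell$, and $\ell_\epsilon$ is an embedding for small $\epsilon$.

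Near $B_\pm$ the function $G$ depends only on $w$, so we may take $\ell_\epsilon=\ell$ there. The argument that the double is embedded now shows that $\Theta(\epsilon\cdot\ell_{t\epsilon})$ is an embedding for $0\leq t\leq1$. This is the required isotopy.
\end{proof}

\subsection{Computing the top part}

Each Reeb chord of $K$ is a nondegenerate critical point of $f(x,v)-f(x,v')$, of some index $i$. Fix an integer $h\geq n+1$ such that $h\geq i-N+1$ for all these chords.

\begin{prop}
\label{prop:top}
Suppose $V$ has constant virtual rank $r\geq h+1$. Then the double $\Lambda$ of $K$ admits a generating family, and for every generating family $F$ for $\Lambda$, the part of $C(\Lambda,F)$ above $h$ is $\Sigma B^V$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:existence} and Theorem~\ref{thm:TT}, we may replace $\Lambda$ by the sphere generated by $F_\epsilon$. Call a critical point of $\delta_F$ \emph{low} if its index plus its nullity is at most $N_F+h$. We first examine the critical points of $\delta=\delta_{F_\epsilon}$ with positive value. As $\epsilon\to0$, they accumulate on pairs $(q,q')$ with $\Pi K(q)=\Pi K(q')$. There are four cases.

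\textbf{Case 1: $q=q'$.} The Hessian of $\delta$ is close to the sum of $Q\ominus Q$ and the zero form in $(w,w')$, where $Q$ is the Hessian of $f$ at $q$. The form $Q\ominus Q$ has nullity $n$ and changes sign when $v$ and $v'$ are exchanged. It therefore has $N$ positive eigenvalues. Since $\delta$ has $n+2N+2$ variables, its index plus nullity is at most $N+n+2$. These points are low.

\textbf{Case 2: $(q,q')$ is a chord of $K$.} Here
\[
\delta=f(x,v)-f(x,v')+\epsilon\bigl(\mu(w)-\mu(w')\bigr),\qquad\mu(w)=w^3-3w.
\]
There are four critical points. They are nondegenerate, of index at most $i+2$, and so they are low.

\textbf{Case 3: $q\in B_+$ and $q'\in B_-$.} Here
\[
\delta=f(x,v)-f(x,v')+\epsilon\bigl(\mu(w)-\mu(w')-1\bigr).
\]
The critical set consists of four copies of $B$, with values $3\epsilon$, $-\epsilon$, $-\epsilon$, and $-5\epsilon$. The positive value occurs at $(w,w')=(-1,1)$. After completing the square, the Hessian there is the sum of the Hessian of $\tau\dist(\cdot,B)^2$, the forms $A_+$ and $-A_-$, and a negative definite form in $(w,w')$. This copy of $B$ is therefore Morse--Bott, with negative bundle
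\[
\nu(A_+)+\bigl(N-\nu(A_-)\bigr)+2=V+1+N_{F_\epsilon}.
\]

\textbf{Case 4: $q\in B_-$ and $q'\in B_+$.} The same calculation bounds index plus nullity by $n+(N-r)+2$. These points are low.

Now let $F$ be any generating family for $\Lambda$. By Corollary~\ref{cor:independent}, the positive critical set of $\delta_F$ consists of a Morse--Bott copy of $B$, with negative bundle $V+1+N_F$, and a compact set of low points. Make a $C^2$-small perturbation near the low points so that they become nondegenerate, with values different from the value on $B$. Their indices are then at most $N_F+h$.

Put $C=C(\Lambda,F)$ and $M=\Sigma B^V$. Morse theory gives a filtration $C_1\subset C_2\subset C$ such that $C_2/C_1\simeq M$, while $C_1$ and $C/C_2$ have cells of dimension at most $h$. The cells of $M$ have dimension at least $r+1\geq h+2$. Hence the connecting map $C/C_2\to\Sigma M$ is null, and $C/C_1\simeq M\vee C/C_2$. The fiber of the resulting map $C\to M$ is built from the cells of $C_1$ and $C/C_2$. Thus $M$ is the part of $C$ above $h$.
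\end{proof}

\section{Spheres with the Same Holomorphic Curves}
\label{ch:twins}

\subsection{The CE-DGA of twins}

Let $\Lambda_1,\dots,\Lambda_m$ be twins. Choose a compatible almost complex structure $J_P$ on $P$ that is of contact type near $\partial P$. This means that $d\rho\circ J_P=-\lambda_P$, where $\lambda_P$ is the Liouville form and $\rho$ is the radial coordinate. Extend $(\psi_i)_*J_P$ to a compatible structure $J_i$ on $\cc^n$ that is standard at infinity.

\begin{prop}
\label{prop:curves}
Every nonconstant connected $J_i$-holomorphic curve with boundary on $\Pi(\Lambda_i)$, and with punctures asymptotic to double points, lies in $\psi_i(P)$. Consequently, after a perturbation of $\Lambda$ and $J_P$, the correspondence between Reeb chords is an isomorphism between the CE-DGAs of the $\Lambda_i$ over $\zz$.
\end{prop}

\begin{proof}
We use the argument of \cite[Lemma 7.2]{AS}. Since $\psi_i$ is exact, $(\psi_i)_*\lambda_P$ extends to a primitive $\lambda$ of the symplectic form on $\cc^n$. Let $u$ be a curve as in the statement. Choose a level set of $\rho$, close to $\partial P$, that is transverse to $u$. Let $R$ be the part of the domain that is mapped to this level set or outside it. Then $R$ is compact and misses the boundary and the punctures of the domain.

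If $\xi$ is a positive tangent vector to $\partial R$, then $j\xi$ points into $R$. Therefore $\lambda(du\,\xi)=-d\rho(du\,j\xi)\leq0$. By Stokes' theorem, $u|_R$ has nonpositive area, so $R$ is empty.

All the moduli spaces are thus moduli spaces of $J_P$-holomorphic curves in $P$, with the same linearized operators. The perturbations needed to define the CE-DGA can be made inside $P$, and they work for every $i$ at once. The gradings agree by condition (2) of Definition~\ref{defn:twins}. The orientations in \cite{EES} are built from the linearized operators, the spin structure on $\Lambda$, and capping data for the chords. We choose these data in $P$, and then the signs agree as well.
\end{proof}

\subsection{The pattern}
\label{sec:pattern}

Let $B$ and $E_1,\dots,E_m$ be as in Theorem~\ref{thm:thom}. Write $\rr^n=\rr^{n-1}\times\rr$ and identify $B$ with $B\times\{0\}$. Choose a closed ball $\Delta\subset\rr^{n-1}$, a thin closed tubular neighborhood $T\subset\Int\Delta$ of $B$, and a closed ball $T'\subset\Int\Delta$ disjoint from $T$. Let
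\[
\Omega=\bigl(\Delta\times[3,4]\bigr)\cup\bigl((T\cup T')\times[-3,3]\bigr)\cup\bigl(\Delta\times[-4,-3]\bigr),
\]
with its corners smoothed.

Form $D$ from $\Omega$ by replacing $T\times[-3,3]$ with two disjoint pieces. The first is $T\times[-1,3]$, attached to the upper slab. The second is $T\times[-3,1]$, attached to the lower slab. Attaching these pieces does not change the diffeomorphism type of either slab. Thus $D$ consists of two balls joined by the $1$-handle $T'\times[-3,3]$, and so it is a disk.

After removing a thin collar from $D$, we have an immersion $j:D\to\Int\Omega$. It is injective except where the two pieces overlap. Let $B_+$ and $B_-$ be the copies of $B$ in the upper and lower pieces. Choose $c:D\to\rr$ that, over $T\times[-1,1]$, equals $\dist(\cdot,B)^2$ on the upper piece and zero on the lower piece. Define
\[
k_\tau=(j,\tau\,dc,\tau c):D\to J^1\Omega.
\]
For $\tau>0$, the projection of $k_\tau$ to $T^*\Omega$ identifies $B_+$ with $B_-$ and has no other self-intersections. The map $(q,p,z)\mapsto(j(q),p+\tau\,dc,z+\tau c)$ extends $k_\tau$ to a strict contact immersion $J^1D\to J^1\Omega$. Using it, we form the double $\Lambda\subset J^1\Omega$ of $k_\tau$, which we call the \emph{pattern}.

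\begin{lem}
\label{lem:liouville}
Every neighborhood of the zero section in $T^*\Omega$ contains a Liouville domain $P$ with $j(D)\subset\Int P$, whose Liouville form differs from $p\,dq$ by an exact form.
\end{lem}

\begin{proof}
Choose a function $\eta\geq0$ on $\Omega$ that is positive on $\partial\Omega$, is supported in a collar disjoint from $j(D)$, and has $d\eta\neq0$ wherever $\eta>0$. Let $X=a\nabla\eta$ for a small $a>0$. The Liouville field of $p\,dq-d\langle p,X\rangle$ is the sum of $p\,\partial_p$ and the cotangent lift of $X$. The derivative of $|p|^2+\eta$ along this field is at least $|p|^2+a|\nabla\eta|^2$. We may therefore take $P=\{|p|^2+\eta\leq s\}$ for any small $s>0$.
\end{proof}

Changing the primitive by an exact form changes $P\times\rr$ by a strict contactomorphism that covers the identity of $P$. We may therefore continue to regard $P\times\rr$ as a subset of $J^1\Omega$.

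\subsection{The companions}

Let $\pi:T\to B$ be the projection. Using Lemma~\ref{lem:bott}, define $g_i:\Omega\to U(n)$ by
\[
g_i(x',s)=\gamma_{E_i}(\pi(x'),s-1)\quad\text{on }T\times[1,2],
\]
and by $g_i=I$ elsewhere. Let $U\subset\Int T\times(-1,1)$ be a small closed tubular neighborhood of $B$ in $\rr^n$.

\begin{lem}
\label{lem:companion}
There is a Legendrian embedding $L_i:\Omega\to\rr^{2n+1}$ such that:
\begin{enumerate}
\item $L_i(x)=(x,0,0)$ near $U$;
\item the formal derivative of $L_i$ is homotopic to $g_i$ relative to $U$; and
\item $\Pi\circ L_i$ is an embedding.
\end{enumerate}
\end{lem}

\begin{proof}
The $h$-principle gives an immersion satisfying (1) and (2). After a generic perturbation away from $U$, its Lagrangian projection has finitely many double points. Each of them has a preimage outside $U$.

Since $B$ has codimension at least two in $\rr^n$, the set $\Omega\setminus U$ is connected. Join the chosen preimages to $\partial\Omega$ by disjoint arcs in this set. Pushing the boundary in along the arcs gives an embedding $\Omega\to\Omega$ that misses these points and is isotopic to the identity relative to a neighborhood of $U$. We precompose with this embedding.
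\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thom}]
Extend each $\Pi\circ L_i$ to a symplectic embedding $\psi_i$ of a neighborhood of the zero section in $T^*\Omega$, equal to the inclusion over $U$. The form $\psi_i^*(y\,dx)-p\,dq$ is closed, and it is exact on the zero section. Hence $\psi_i$ is exact, and it lifts to a strict contact embedding $\Psi_i$ extending $L_i$.

By Lemma~\ref{lem:liouville}, there is one Liouville domain $P$ on which all the $\psi_i$ are defined. Take $\tau$, and then $\epsilon$, so small that $k_\tau(D)$ and the pattern $\Lambda$ lie in $\Int P\times\rr$ and that Section~\ref{ch:doubles} applies to each $K_i=\Psi_i\circ k_\tau$. Set $\Lambda_i=\Psi_i(\Lambda)$.

The trivializations of $TP$ given by $\psi_i$ and $\psi_{i'}$ differ by a map homotopic to the pullback of $g_ig_{i'}^{-1}$. Its determinant is null-homotopic, because $E_i$ and $E_{i'}$ have the same rank. Since $SU(n)$ is $2$-connected, the map is null-homotopic on the $2$-skeleton. Thus the $\Lambda_i$ are twins.

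They have the same double points with the same signs, and hence the same Thurston--Bennequin number. The projection $\Lambda\to\Omega$ factors through the disk $D$. Therefore $g_ig_{i'}^{-1}$ is null-homotopic on $\Lambda$, and the rotation classes agree.

The sphere $\Lambda_i$ is the double of $K_i$. By Lemma~\ref{lem:companion}, $K_i$ is a disk clasped along $B$ that has no Reeb chords. It remains to compute the bundle $V_i$ of its clasp. Move $B_+$ up into the upper slab and contract it to a point. Carry this point through $T'\times[-3,3]$ to the lower slab, expand it to a copy of $B$, and move that copy up to $B_-$. The Gauss map of $K_i$ along this homotopy is a cylinder.

Letting $\tau$ decrease to zero deforms this cylinder, through cylinders, to the one given by $L_i\circ j$. By Lemma~\ref{lem:companion}(2), the latter is homotopic to $\gamma_{E_i}\rr^n$. Lemmata~\ref{lem:beta} and \ref{lem:bott} give $V_i=E_i$, of real rank $2e\geq n+2$. Proposition~\ref{prop:top}, with $h=n+1$, completes the proof.
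\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B\subset\rr^3\subset\rr^{n-1}$ be a disjoint union of $2m$ two-spheres, and fix $e$ with $2e\geq n+2$. For $1\leq i\leq2m$, let $E_i$ be a bundle of rank $e$ whose first Chern number is $1$ on $i$ of the spheres and $0$ on the others. Apply Theorem~\ref{thm:thom}, and put $d=2e+1$.

On each component of $B$, the Thom class $u$ satisfies $\Sq^2u=w_2(E_i)u$, and $w_2$ is the reduction of $c_1$. By Lemma~\ref{lem:top}, the operation $\Sq^2$ on $H^d(C(\Lambda_i,F);\zz_2)$ has rank $i$ for every $F$. By Theorem~\ref{thm:TT}, the $2m$ spheres are pairwise non-isotopic. By Theorem~\ref{thm:formal}, at least $m$ of them lie in one formal isotopy class.
\end{proof}

\section{Three-Dimensional Spheres}
\label{ch:three}

When $n=3$ and $B=S^2$, the companion has to be closed, so its Reeb chords cannot be removed. We use loose companions, in the sense of \cite{Murphy}, so that these chords contribute nothing that depends on the companion. We write $\ww$ for the wrapped Fukaya category and use the following results.

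\begin{enumerate}
\item[(a)] Suppose a Liouville manifold $X$ is the union of Liouville sectors $X'$ and $X''$, glued along a hypersurface $H\times\rr$ with $H$ Weinstein. Then the homotopy pushout of $\ww(X')\leftarrow\ww(H)\to\ww(X'')$ embeds fully faithfully in $\ww(X)$ \cite{GPS}.
\item[(b)] The wrapped category of the ball, stopped at a connected Legendrian $L$, is generated by a linking disk \cite{GPS}. The endomorphism algebra of this disk is the CE-DGA of $L$ with loop space coefficients \cite{AE}. If $L$ is a loose sphere, then after an isotopy it has a chord whose differential is $1$, and so the category vanishes.
\item[(c)] Over a field, the CE-DGA of a Legendrian sphere in the boundary of the ball is quasi-isomorphic to the wrapped Floer algebra of the cocore of a handle attached along the sphere \cite{BEE,EL}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
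\textbf{The companions.} Let $L_0:S^3\to\rr^7$ be a loose embedding that agrees with the zero section on a coordinate ball. Let $E\to S^2$ be the Hopf line bundle, and let $\gamma$ be $\gamma_E$ followed by the reverse of $\gamma_{\cc}$, where $\cc$ is the trivial line bundle. Then $\beta(\gamma\rr^3)=E-2$.

Multiply the formal derivative of $L_0$ by $\gamma$ on a round shell $S^2\times[0,1]$ in the coordinate ball. Apply the $h$-principle relative to the ball inside the shell, perturb to an embedding, and stabilize away from that ball. We obtain a loose embedding $L_1$. We may assume that $L_0$ and $L_1$ have finitely many chords, all nondegenerate.

Choose a closed round ball $O$, inside the shell, that contains no endpoint of a chord of either $L_i$. Both embeddings are the zero section over $O$. Extend $L_i$ to a standard neighborhood $\Psi_i$, defined near the zero section of $J^1S^3$ and equal to the inclusion over $O$.

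\textbf{The pattern.} Choose concentric closed balls $O_1\subset O_2\subset O_3\subset\Int O$ of increasing radii. Put
\[
B=\partial O_2,\qquad D_+=S^3\setminus\Int O_1,\qquad D_-=O_3.
\]
Let $c$ be a function on $D_+$ that equals $\dist(\cdot,B)^2$ on $O_3\setminus\Int O_1$ and vanishes outside $O$. Map $D_+$ to $J^1S^3$ by the $1$-jet of $c$, and map $D_-$ by the zero section.

Join $\partial D_+$ to $\partial D_-$ by a $1$-handle to form a disk $D$. By the $h$-principle, the two maps extend to a Legendrian immersion $k$ of $D$ that sends the handle into $J^1O$. Generically the handle creates finitely many new double points in $T^*S^3$, and we remove them by making the handle thin around a suitable core. Finally, we rescale $k$ towards the zero section.

Now $K_i=\Psi_i\circ k$ is a disk clasped along $B$, and its Reeb chords are those of $L_i$. Let $\Lambda\subset J^1S^3$ be the double of $k$. Then $\Lambda_i=\Psi_i(\Lambda)$ is the double of $K_i$.

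\textbf{Generating families.} Let $V_i$ be the bundle of the clasp of $K_i$. To compute it, contract $B_+$ to a point through $S^3\setminus\Int O_2$, carry the point through the handle, and expand it to $B_-$. The sphere crosses the shell once. The point crosses it on the way back, but this contributes nothing, since $E-2$ has rank zero. Hence Lemma~\ref{lem:beta} gives
\[
V_1-V_0=\pm(E-2).
\]
The two classes have the same rank, and $w_2(V_0)\neq w_2(V_1)$.

The numbers $i-N$ that enter the bound $h$ in Proposition~\ref{prop:top} depend only on the restrictions of $L_0$ and $L_1$ to the disk $S^3\setminus\Int O$. This follows from Lemma~\ref{lem:difference}, exactly as in Corollary~\ref{cor:independent}. In particular, $h$ can be fixed before the handle is chosen. Changing the formal derivative on the handle by a loop in $U(3)$ adds an arbitrary even integer to the rank of both $V_i$. We choose the handle so that this rank $r$ is at least $h+1$.

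By Proposition~\ref{prop:top}, both spheres admit generating families. For every generating family $F$ for $\Lambda_i$, the operation $\Sq^2$ on $H^{r+1}(C(\Lambda_i,F);\zz_2)$ is nonzero exactly when $w_2(V_i)\neq0$. By Theorem~\ref{thm:TT}, the two spheres are not Legendrian isotopic.

\textbf{Formal classes.} The rotation classes agree, because $\Lambda\to S^3$ factors through $D$. After a perturbation, the chords of $\Lambda_i$ are those of the pattern, together with four chords for each chord of $L_i$. The two sheets of the double are oppositely oriented, so the signs of each group of four sum to zero. The Thurston--Bennequin numbers therefore agree, and Theorem~\ref{thm:formal} shows that the spheres are formally isotopic.

\textbf{The CE-DGAs.} Regard $\rr^7$ as a subset of $S^7=\partial B^8$, and let $X_i$ be obtained by attaching a handle to $B^8$ along $\Lambda_i$. The completed ball is the union of two sectors. The first, $X_i'$, is obtained by placing a stop at $L_i$. The second is $T^*S^3\times\cc_{\operatorname{Re}\geq0}$, whose boundary at infinity is the standard neighborhood of $L_i$.

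The handle is attached to the second sector along the pattern. The result is a sector $X''$ that does not depend on $i$. It is $2$-connected, so it carries only one choice of grading and background class.

By (b), $\ww(X_i')=0$. By (a), the quotient of $\ww(X'')$ by the image of $\ww(T^*S^3)$ embeds fully faithfully in both $\ww(X_0)$ and $\ww(X_1)$, and each embedding takes the cocore to the cocore. The two cocores thus have quasi-isomorphic wrapped Floer algebras. By (c), the CE-DGAs of $\Lambda_0$ and $\Lambda_1$ are quasi-isomorphic over every field.
\end{proof}

\end{document}
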